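\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\cC}{\mathcal C}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}

\title[Phase ordering of sliding particles]{Phase ordering of hard-core particles\\ sliding on a Mullins--Herring surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study hard-core particles that slide down the slopes of a fluctuating one-dimensional surface. Das, Barma and Majumdar predicted from simulations that the particles gather into macroscopic domains. We prove this for linear surfaces with dynamic exponent $z>3$, which include the Mullins--Herring surface. The stationary density converges to the indicator function of a random set whose law does not depend on the jump rates, and the limiting order parameter is spread over its whole range. We also identify the scaling limit of the dynamics. For $z=3$ we show that the density of domain walls tends to zero. The Edwards--Wilkinson and Kardar--Parisi--Zhang surfaces are not covered.
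\end{abstract}
\maketitle

\section{Introduction and main results}

\subsection{Preface}

Das and Barma \cite{DB} introduced an exclusion process in which each particle prefers to jump downhill on a fluctuating surface. The particles have no effect on the surface, and they do not attract each other. Simulations nevertheless show domains of particles and of holes on the scale of the whole system. The domains keep splitting and merging, so the order parameter stays random in the thermodynamic limit. This behavior is called \emph{fluctuation-dominated phase ordering}.

Das, Barma and Majumdar \cite{DBM} simulated the particles on three surfaces: the Edwards--Wilkinson surface, the Kardar--Parisi--Zhang (KPZ) surface, and the Mullins--Herring surface, which they call the GBDT surface. They found large-scale clustering in each case. The joint process is not reversible, and its stationary measure is not known. To our knowledge, phase separation at fixed jump rates has not been proved for any of the three.

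We prove it for the Mullins--Herring surface, and for every linear surface with dynamic exponent $z>3$. In the scaling limit the noise of the particles disappears, and their configuration is determined by the history of the surface.

\subsection{The sliding particle model}

Fix $z>1$, and let $\Delta$ be the discrete Laplacian on $\Z/N\Z$. The surface solves
\[
dh_t=-(-\Delta)^{z/2}h_t\,dt+\sqrt2\,dB_t,
\]
where the $B(x)$ are independent Brownian motions. The Edwards--Wilkinson surface has $z=2$, and the Mullins--Herring surface has $z=4$. We call $(x,x+1)$ the bond $x$, and $u_t(x)=h_t(x)-h_t(x+1)$ its \emph{drift}. We always take $u$ stationary. It is then the centered Gaussian field with covariance
\begin{equation}\label{eq:cov}
\E[u_t(x)u_s(y)]=\frac1N\sum_{k=1}^{N-1}\lambda_k^{2-z}e^{-\lambda_k^z|t-s|}\cos\frac{2\pi k(x-y)}N,
\qquad \lambda_k=2\Big|\sin\frac{\pi k}N\Big|.
\end{equation}

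Let $r:\R\to[0,1]$ be measurable, and assume that for some $C_0,c_0>0$,
\begin{equation}\label{eq:rates}
r(s)\le C_0e^{c_0s}\quad\text{for } s\le0,\qquad \liminf_{s\to\infty}r(s)>0.
\end{equation}
The particle configuration is $\sigma_t\in\{0,1\}^{\Z/N\Z}$. A particle crosses the bond $x$ to the right at rate $r(u_t(x))$, and to the left at rate $r(-u_t(x))$, provided that its target is empty. Examples are the downhill rule $r(s)=\one_{s>0}$ and the Metropolis rule $r(s)=\min(1,e^{\beta s})$ with $\beta>0$.

There are $M_N$ particles, where $M_N/N\to\rho\in(0,1)$. We let $\mu_N$ be any stationary law of $(u_t,\sigma_t)$. One exists because time averages of the laws of $(u_t,\sigma_t)$ have densities at most $1$ with respect to the product of the Gaussian law and counting measure.

\subsection{Statement of the main results}

Write $\T=\R/\Z$ and $|\cdot|$ for Lebesgue measure. We identify a configuration with the function $\sigma^N(x)=\sigma(\lceil Nx\rceil)$ on $\T$. The order parameter of a set $A\subset\T$ is
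\[
Q(A)=\Big|\int_Ae^{2\pi ix}\,dx\Big|.
\]
Among sets of measure $\rho$, intervals give the largest value, which is $\sin(\pi\rho)/\pi$.

\begin{theorem}\label{thm:stat}
Let $z>3$. There is a random set $A\subset\T$ with $|A|=\rho$ such that, under $\mu_N$, the function $\sigma^N$ converges in law in $L^1(\T)$ to $\one_A$. The law of $A$ is rotation invariant and depends only on $z$ and $\rho$. It has the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The support of the law of $Q(A)$ is the whole interval $[0,\sin(\pi\rho)/\pi]$.
\item If $z<5$, then $\E|A\triangle(A+y)|\le C|y|^{(z-3)/2}$ for all $y$, where $C$ depends only on $z$.
\end{enumerate}
\end{theorem}

Since the convergence holds in $L^1$, it controls microscopic correlations. If $y_N/N\to y$, then
\[
\frac1N\sum_x\mu_N\big(\sigma(x)\ne\sigma(x+y_N)\big)\longrightarrow\E|A\triangle(A+y)|.
\]
The right side is continuous in $y$ and vanishes at $y=0$. The domains are therefore pure and have macroscopic length, even at positive temperature. By (i), their arrangement does not become deterministic.

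We next describe the dynamics for $z>3$. Let $J_t(x)$ be the net number of jumps to the right across the bond $x$ up to time $t$. Extending $\sigma$ and $J$ periodically, define $\mathsf h_t:\Z\to\Z$ by
\[
\mathsf h_0(0)=0,\qquad \mathsf h_0(x)-\mathsf h_0(x-1)=-\sigma_0(x),\qquad \mathsf h_t=\mathsf h_0+J_t.
\]
Then $\mathsf h_t(x)-\mathsf h_t(x-1)=-\sigma_t(x)$ for all $t$. We set
\[
v^N(x/N,t)=N^{-(z-3)/2}u_{N^zt}(x),\qquad H^N_t(x/N)=N^{-1}\mathsf h_{N^zt}(x),
\]
and interpolate linearly in space. Thus $H^N_t(a)-H^N_t(b)$ is the rescaled mass in $[a,b]$. The fields $v^N$ converge in law to the continuous centered Gaussian field $v$ with covariance
\begin{equation}\label{eq:limcov}
\E[v(x,t)v(y,s)]=\sum_{k\ne0}|2\pi k|^{2-z}e^{-|2\pi k|^z|t-s|}\cos(2\pi k(x-y));
\end{equation}
see Lemma~\ref{lem:gauss}.

Let $\mathcal P$ be the set of Lipschitz functions $f:\R\to\R$ with $-1\le f'\le0$, and let $\mathcal P_\rho$ consist of those with $f(x+1)=f(x)-\rho$. Every $f\in\mathcal P$ satisfies
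\begin{equation}\label{eq:envelope}
\max\{f(b),\,f(a)-(x-a)\}\le f(x)\le\min\{f(a),\,f(b)+(b-x)\}\qquad\text{for } a\le x\le b.
\end{equation}
We call $f$ \emph{right-packed} on $[a,b]$ if the upper bound is attained throughout $[a,b]$. This means that the density $-f'$ is first $0$ and then $1$. We call $f$ \emph{left-packed} on $[a,b]$ if the lower bound is attained. Both properties pass to subintervals and to uniform limits.

Fix $T>0$. Let $\cC_0$ be the space of continuous functions $\phi$ on $\T\times[0,T]$ with $\int_\T\phi(x,t)\,dx=0$ for every $t$. Let $\cC$ be the open subset of those for which $\phi(\cdot,t)$ is never identically zero.

\begin{definition}\label{def:solution}
Let $\phi\in\cC$ and $f_0\in\mathcal P_\rho$. A \emph{solution driven by $\phi$ from $f_0$} is a measurable family $(H_t)_{t\in[0,T]}$ in $\mathcal P_\rho$, with $H_0=f_0$ and $H_t-f_0$ uniformly bounded, such that the following hold.
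\begin{enumerate}[label=\textup{(\alph*)}]
\item For almost every pair $s<t$, and also for $s=0$ and almost every $t$, we have $H_t(x)\ge H_s(x)$ whenever $\phi>0$ on $\{x\}\times[s,t]$, and $H_t(x)\le H_s(x)$ whenever $\phi<0$ on $\{x\}\times[s,t]$.
\item For almost every $t$, the function $H_t$ is right-packed on each closed interval where $\phi(\cdot,t)>0$, and left-packed on each closed interval where $\phi(\cdot,t)<0$.
\end{enumerate}
We regard solutions as elements of $\mathcal L=L^1([0,T];C[0,1])$.
\end{definition}

\begin{theorem}\label{thm:dyn}
Let $z>3$ and $f_0\in\mathcal P_\rho$ with $f_0(0)=0$. Almost surely, there is exactly one solution $H$ driven by $v$ from $f_0$. If the initial configurations are deterministic and $H_0^N\to f_0$ locally uniformly, then $(v^N,H^N)$ converges in law to $(v,H)$ in $\cC_0\times\mathcal L$.
\end{theorem}

At $z=3$ the drift is logarithmically correlated, and it has no continuous scaling limit. The particles still separate locally.

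\begin{theorem}\label{thm:marginal}
If $z=3$, then $N^{-1}\sum_x\mu_N(\sigma(x)\ne\sigma(x+1))\to0$.
\end{theorem}

\subsection{Related work}

The closest work is \cite{DB,DBM}. Besides the simulations, \cite{DBM} contains exact computations for depth models, in which a site is declared occupied when the surface lies below a reference level. These involve no particle dynamics. The value $z=3$ is a threshold for them as well. When the particles also push on the surface, phase separation has been derived for special rates and densities at which detailed balance holds \cite{LBR}.

Clustering of non-interacting particles has been studied numerically and heuristically in \cite{DK,NBM}. On the rigorous side, the results we know of concern one particle. For a walk driven by symmetric exclusion, the law of large numbers and the sharpness of the ballistic transition are proved in \cite{HKT,CKR}. Huveneers and Simenhaus \cite{HS} analyze one passive particle in a related diffusive velocity field.

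Definition~\ref{def:solution} describes a rate-independent evolution in the sense of \cite{MR}: changing the speed of the surface only changes the speed of the solution. Our uniqueness proof combines monotonicity with quasi-invariance of the noise. This is a familiar idea for disordered systems; compare \cite{AW}. Noise is also known to select solutions of curvature flow \cite{DLN,SY}.

\subsection{Scope and perspective}

We do not settle the prediction for the Edwards--Wilkinson and KPZ surfaces, or for any $z<3$. There the drift at a bond stays of order one and changes sign on a time scale of order one. Our estimates rely on the drift being large, and they give nothing in that regime.

For $z=4$, the simulations in \cite{DBM} suggest the Porod law, that is, $\E|A\triangle(A+y)|$ of order $|y|$. We only prove the upper bound $C|y|^{1/2}$.

\subsection{Overview of the proof ideas}

For $z>3$, a typical bond can be crossed in only one direction for a time of order $N^z$. The drifts sum to zero, so some other bond can be crossed only in the opposite direction. The currents through two bonds differ by at most $N$. Hence each such bond is crossed only $O(N)$ times, and the particles are almost always packed. This leads to Definition~\ref{def:solution}.

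The argument gives no information near the zeros of the drift, and particles do pass from one valley to another there. We avoid analyzing these zeros by comparing with slightly tilted surfaces. A strict tilt orders all solutions. So along a suitable line of driving fields, uniqueness fails at most countably often, and a Gaussian field almost surely avoids these exceptions.

To treat the stationary measure, we wait until the surface slopes one way except on a short arc. The particles then collect behind that arc and nearly forget their past. Opening and closing such barriers in turn produces any prescribed value of $Q$.

\subsection{Outline of the paper}

Section~\ref{sec:prelim} gives estimates for a fixed surface. Theorems~\ref{thm:dyn}, \ref{thm:stat} and~\ref{thm:marginal} are proved in Sections~\ref{sec:dyn}, \ref{sec:stat} and~\ref{sec:marginal}. Appendix~\ref{sec:app} collects the properties of $v$.

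\section{Preliminaries on the height function}\label{sec:prelim}

Given the surface, we construct the particles from Poisson clocks. At each bond $x$, we apply the updates
\[
\mathsf h(x)\leftarrow\min\{\mathsf h(x-1),\mathsf h(x+1)+1\}
\qquad\text{and}\qquad
\mathsf h(x)\leftarrow\max\{\mathsf h(x+1),\mathsf h(x-1)-1\}
\]
at rates $r(u_t(x))$ and $r(-u_t(x))$, respectively. They perform a jump to the right, or to the left, when it is possible. Both maps preserve order and commute with adding a constant. This proves the following lemma.

\begin{lemma}\label{lem:osc}
For two systems with the same particle number, surface and clocks, the oscillation $\max(H^N_t-\widetilde H^N_t)-\min(H^N_t-\widetilde H^N_t)$ is nonincreasing in $t$.
\end{lemma}

In Sections~\ref{sec:prelim}--\ref{sec:stat} we assume $z>3$ and measure time in units of $N^z$. For $\eta>0$, call a jump \emph{$\eta$-uphill} if it goes to the left across a bond where $v^N\ge\eta$, or to the right across a bond where $v^N\le-\eta$. Let $E_N(\eta)$ be the event that there is no such jump during $[0,T]$.

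\begin{lemma}\label{lem:quenched}
Fix deterministic surfaces with $v^N\to\phi\in\cC$ uniformly. The following hold for all large $N$, uniformly in the initial configuration.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For each $\eta>0$, we have $\P(E_N(\eta)^c)\le N^{-2}$.
\item There are $K,\eta_0>0$, depending only on $\phi$, such that $|H^N_t-H^N_0|\le K$ for all $t\le T$ on the event $E_N(\eta_0)$.
\item Suppose that $\phi>0$ on $R=[a,b]\times[s,t]$. Let $U_N(R)$ be the measure of the set of times in $[s,t]$ at which $H^N$ is not right-packed on $[a,b]$. Then
\[
\P\big(U_N(R)>N^{-1/2}\big)\le CN^{-1/2},
\]
with $C$ independent of $N$. The same holds for $\phi<0$ and left-packed profiles.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:rates}, the expected number of $\eta$-uphill jumps is at most $C_0TN^{z+1}\exp(-c_0\eta N^{(z-3)/2})$. This gives (i).

At every time, $\phi$ takes both signs. By compactness, there are $\eta_0>0$ and a partition of $[0,T]$ into $K$ intervals with the following property. For each interval there are points $x_+,x_-$ with $\phi(x_+,\cdot)\ge2\eta_0$ and $\phi(x_-,\cdot)\le-2\eta_0$ on it. Let $s<t$ lie in one interval. On $E_N(\eta_0)$, the increment $H_t^N-H_s^N$ is nonnegative at $x_+$ and nonpositive at $x_-$. It is periodic and $1$-Lipschitz, so its absolute value is at most $1$. Summing over the intervals gives (ii).

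For (iii), choose $\eta\le\eta_0$ with $\phi\ge2\eta$ on $R$, and stop the process at the first $\eta$-uphill jump. Before that time, all jumps in $R$ go to the right. The proof of (ii) applies up to the stopping time, so there are at most $2KN$ such jumps per bond, and at most $2KN^2$ in total.

If $H^N$ is not right-packed on $[a,b]$, then some bond in $[a,b]$ has a particle on its left and a hole on its right. By \eqref{eq:rates}, this particle jumps at rate at least $cN^z$. Comparing the number of jumps with its compensator, we get
\[
cN^z\,\E\big[U_N(R)\one_{E_N(\eta)}\big]\le2KN^2.
\]
Since $z>3$, Markov's inequality and (i) give (iii).
\end{proof}

\section{The limiting evolution: Proof of Theorem~\ref{thm:dyn}}\label{sec:dyn}

The theorem follows from two propositions.

\begin{proposition}\label{prop:unique}
Fix $f_0\in\mathcal P_\rho$. Almost surely, there is at most one solution driven by $v$ from $f_0$.
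\end{proposition}

\begin{proposition}\label{prop:conv}
Let $\phi\in\cC$ have a zero set of Lebesgue measure zero. Fix deterministic surfaces and initial configurations with $v^N\to\phi$ uniformly and $H^N_0\to f_0\in\mathcal P_\rho$ locally uniformly. Then there is a solution driven by $\phi$ from $f_0$. If it is unique, then $H^N$ converges to it in probability in $\mathcal L$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:dyn} assuming Propositions~\ref{prop:unique} and~\ref{prop:conv}]
By Lemma~\ref{lem:gauss}\,(i) and Skorokhod's representation, we may assume that $v^N\to v$ almost surely. Rounding $f_0$ gives initial configurations with $H_0^N\to f_0$. By Lemma~\ref{lem:gauss}\,(ii), Proposition~\ref{prop:conv} applies conditionally on almost every realization of the surfaces. Proposition~\ref{prop:unique} supplies the uniqueness.
\end{proof}

\subsection{A comparison principle}

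\begin{lemma}\label{lem:comparison}
Let $\phi,\widetilde\phi\in\cC$ satisfy
\begin{equation}\label{eq:cover}
\{\phi<0\}\cup\{\widetilde\phi>0\}=\T\times[0,T].
\end{equation}
Let $H$ and $\widetilde H$ be solutions from $f_0$ driven by $\phi$ and $\widetilde\phi$, respectively. Then $H_t\le\widetilde H_t$ for almost every $t$.
\end{lemma}

\begin{proof}
The two sets in \eqref{eq:cover} are open. So there is an integer $n$ such that every closed rectangle with sides at most $1/n$ lies in one of them. By Fubini's theorem, for almost every $t$ we can choose times $0=t_0<\dots<t_m=t$, with gaps less than $1/n$, such that both solutions satisfy (a) for each pair $(t_j,t_{j+1})$ and satisfy (b) at $t_1,\dots,t_m$.

Assume that $H_{t_j}\le\widetilde H_{t_j}$. Give the arc $[i/n,(i+1)/n]$ the sign $-$ if $\phi<0$ on it throughout $[t_j,t_{j+1}]$. Otherwise give it the sign $+$, in which case $\widetilde\phi>0$ on it throughout $[t_j,t_{j+1}]$. Both signs occur, because $\phi$ and $\widetilde\phi$ have spatial mean zero. Merge neighboring arcs of equal sign into maximal closed arcs.

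An endpoint $x$ of a maximal arc belongs to arcs of both signs. Hence (a) gives
\[
H_{t_{j+1}}(x)\le H_{t_j}(x)\le\widetilde H_{t_j}(x)\le\widetilde H_{t_{j+1}}(x).
\]
On a maximal arc of sign $-$, the function $H_{t_{j+1}}$ attains the lower bound in \eqref{eq:envelope}. That bound is increasing in the endpoint values, so $H_{t_{j+1}}\le\widetilde H_{t_{j+1}}$ on the arc. On a maximal arc of sign $+$, the function $\widetilde H_{t_{j+1}}$ attains the upper bound, and the same inequality follows. The lemma follows by induction on $j$.
\end{proof}

\subsection{Almost sure uniqueness}

Let $\Psi\subset\cC_0$ consist of the trigonometric polynomials in $x$ without constant term whose coefficients are polynomials in $t$. This subspace is dense in $\cC_0$.

\begin{proof}[Proof of Proposition~\ref{prop:unique}]
Let $\mathcal N$ be the set of $\phi\in\cC$ that drive two distinct solutions from $f_0$. By continuity in space, it is enough to test (a) and (b) at rational points and on rational intervals. So the pairs $(\phi,H)$ for which $H$ is a solution form a Borel subset of $\cC\times\mathcal L$. The set $\mathcal N$ is therefore a projection of a Borel set, and is universally measurable \cite{Ke}.

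\medskip\noindent\text{\bf Step 1.} For $\psi\in\Psi$, let
\[
\cC_\psi=\{\phi\in\cC:\ \psi>0\text{ on }\{\phi=0\}\}.
\]
This set is open, by compactness. We claim that countably many of these sets cover $\cC$. For $\phi\in\cC$, the function
\[
(x,t)\longmapsto1-\frac{|\phi(x,t)|}{\int_\T|\phi(y,t)|\,dy}
\]
belongs to $\cC_0$ and equals $1$ on $\{\phi=0\}$. Any $\psi$ at distance less than $1$ from it satisfies $\phi\in\cC_\psi$, and we may take $\psi$ from a countable dense subset of $\Psi$. It thus suffices to prove that $\P(v\in\mathcal N\cap\cC_\psi)=0$ for each $\psi\in\Psi$.

\medskip\noindent\text{\bf Step 2.} Fix $\phi\in\cC_0$ and $\psi\in\Psi$. We show that $\phi+\delta\psi\in\mathcal N\cap\cC_\psi$ for at most countably many real $\delta$.

Let $I$ be one of the countably many components of the open set $\{\delta:\phi+\delta\psi\in\cC_\psi\}$, and take $\delta<\delta'$ in $I$. Suppose that $\phi+\delta\psi\ge0\ge\phi+\delta'\psi$ at some point. At that point $\psi\le0$, and $\phi+\delta''\psi=0$ for some $\delta''\in[\delta,\delta']$. This contradicts $\delta''\in I$. Hence the pair $(\phi+\delta\psi,\phi+\delta'\psi)$ satisfies \eqref{eq:cover}.

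For each $\delta\in I$ with $\phi+\delta\psi\in\mathcal N$, choose two distinct solutions. Let $m(\delta)<M(\delta)$ be the integrals over $[0,1]\times[0,T]$ of their minimum and of their maximum. For two such values $\delta<\delta'$, Lemma~\ref{lem:comparison} gives $M(\delta)\le m(\delta')$. The nonempty intervals $(m(\delta),M(\delta))$ are therefore disjoint, so there are at most countably many.

\medskip\noindent\text{\bf Step 3.} By Step 2 and Fubini's theorem, $\P(v+\delta\psi\in\mathcal N\cap\cC_\psi)=0$ for almost every $\delta$. By Lemma~\ref{lem:gauss}\,(iii), the laws of $v+\delta\psi$ and $v$ are equivalent. Hence $\P(v\in\mathcal N\cap\cC_\psi)=0$.
\end{proof}

\subsection{Identification of the limit points}

\begin{proof}[Proof of Proposition~\ref{prop:conv}]
Consider any subsequence along which $\sum N^{-1/2}<\infty$. Let $\mathcal R$ be the countable family of closed rectangles with coordinates in $\mathbb Q\cup\{T\}$ on which $\phi$ has no zero. By Lemma~\ref{lem:quenched} and the Borel--Cantelli lemma, almost surely $E_N(\eta)$ eventually holds for each $\eta>0$, and eventually $U_N(R)\le N^{-1/2}$ for each $R\in\mathcal R$. Fix such an outcome.

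If $\phi$ has no zero on $\{x\}\times[s,t]$, then for large $N$ the height $H^N(x)$ is monotone on $[s,t]$, in the direction required by (a). It is bounded by Lemma~\ref{lem:quenched}\,(ii). By Helly's theorem and a diagonal argument, every further subsequence has a subsequence along which $H_t^N(x)$ converges whenever $x$ is rational and $\phi(x,t)\ne0$.

For almost every $t$, these points $x$ are dense. Since $H_t^N$ is $1$-Lipschitz, it then converges locally uniformly to some $H_t\in\mathcal P_\rho$. By dominated convergence, $H^N\to H$ in $\mathcal L$. Property (a) passes to the limit, with $H_0=f_0$.

We also have $\sum_NU_N(R)<\infty$ for each $R\in\mathcal R$. So for almost every $t$, and each $R\in\mathcal R$ whose time interval contains $t$, the profile $H^N_t$ is eventually packed on the space interval of $R$. Any segment $[a,b]\times\{t\}$ on which $\phi$ has no zero lies in some $R\in\mathcal R$. Hence $H$ satisfies (b).

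Along the original subsequence, $(H^N)$ is thus almost surely relatively compact, and all its limit points are solutions. If the solution is unique, then this subsequence converges to it almost surely. Every subsequence contains one with $\sum N^{-1/2}<\infty$, so the full sequence converges in probability.
\end{proof}

\section{The stationary measure: Proof of Theorem~\ref{thm:stat}}\label{sec:stat}

On each fixed time interval, we couple the surfaces so that $v^N\to v$ almost surely. Lemma~\ref{lem:quenched} is uniform in the initial configuration. It therefore applies to the stationary system, conditionally on the surfaces.

For $0<\varepsilon<1/6$, define the \emph{barrier profile}
\[
g(x)=1-\varepsilon^{-1}\big(1-\operatorname{dist}(x,0)/\varepsilon\big)_+,\qquad x\in\T.
\]
It has mean zero, equals $1$ outside $(-\varepsilon,\varepsilon)$, and satisfies $g(0)=1-1/\varepsilon$.

\subsection{Convergence to an indicator function}

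Let $F^N_t=H_t^N-H^N_t(0)$, restricted to $[0,1]$. This function depends only on the configuration at time $t$, and it lies in a fixed compact subset of $C[0,1]$.

\begin{lemma}\label{lem:limit}
Under $\mu_N$, the function $F^N$ converges in law. The limit depends only on $z$ and $\rho$.
\end{lemma}

\begin{proof}
Run the stationary system together with a second system $\widetilde H^N$ whose particles start at $1,\dots,M_N$. Use the same surface and clocks for both, up to time $T=2n$. Let $G_n$ be the event that $|v-g|<1/2$ on $\T\times[j,j+1]$ for some integer $0\le j<n$. By Lemma~\ref{lem:gauss}\,(iii) and (iv), $\P(G_n)\to1$ as $n\to\infty$.

On $G_n$, Lemma~\ref{lem:quenched}\,(iii) shows that, with probability tending to one, both systems are right-packed on $[\varepsilon,1-\varepsilon]$ at a common time before $n$. Their masses in this interval differ by at most $2\varepsilon$. So their densities differ by at most $4\varepsilon$ in $L^1(\T)$ at that time. Lemma~\ref{lem:osc} then gives $\|F_t^N-\widetilde F^N_t\|_\infty\le4\varepsilon$ for all $t\in[n,2n]$.

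Let $\Phi$ be a $1$-Lipschitz function on $C[0,1]$ with $|\Phi|\le1$. By stationarity,
\[
\limsup_{N\to\infty}\Big|\E_{\mu_N}\Phi(F^N)-\frac1n\int_n^{2n}\E\,\Phi(\widetilde F^N_t)\,dt\Big|\le4\varepsilon+2\P(G_n^c).
\]
By Theorem~\ref{thm:dyn}, the integral converges as $N\to\infty$, and its limit depends neither on $r$ nor on $\mu_N$. The right side is arbitrarily small if we choose $\varepsilon$ small and then $n$ large. Hence $\E_{\mu_N}\Phi(F^N)$ converges, and its limit also depends on neither.
\end{proof}

\begin{lemma}\label{lem:pure}
Let $(w,F)$ be a subsequential limit in law of $(v^N(\cdot,0),F^N)$ under $\mu_N$. Almost surely, $-F'=\one_A$ for a set $A$ that meets each component of $\{w\ne0\}$ in an interval, possibly empty.
\end{lemma}

\begin{proof}
Fix an interval $[a,b]$ and $\eta>0$. The set of $t\in[0,1]$ for which $v(\cdot,t)\ge\eta/2$ on $[a,b]$ is compact. It is covered by finitely many closed time intervals $I$ with $v>0$ on $[a,b]\times I$. Apply Lemma~\ref{lem:quenched}\,(iii) to these rectangles, and average over time and over the surface. We obtain
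\[
\mu_N\big(v^N>\eta\text{ on }[a,b],\ F^N\text{ is not right-packed on }[a,b]\big)\longrightarrow0.
\]
Here $F^N$ is extended to $\R$ with periodic increments. The event is open, so it has probability zero in the limit. The same argument applies to negative drift.

Take all rational $a,b,\eta$. It follows that $F$ is packed on every closed interval where $w$ has no zero. The zero set of $w$ has measure zero, since each $w(x)$ is a nondegenerate Gaussian variable.
\end{proof}

By these lemmas, we may couple the stationary measures so that $\sigma^N\to\one_A$ weakly in $L^2(\T)$, almost surely. As $\sigma^N$ takes values in $\{0,1\}$,
\[
\|\sigma^N-\one_A\|_1=\int_\T\sigma^N+|A|-2\int_A\sigma^N\longrightarrow0.
\]
This is the convergence asserted in Theorem~\ref{thm:stat}. A rotation of $\mu_N$ is again stationary, so Lemma~\ref{lem:limit} also gives rotation invariance.

\subsection{The order parameter}

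\begin{proof}[Proof of Theorem~\ref{thm:stat}\,\textup{(i)}]
Set $b=1-\rho/2$, fix $0<c<1-\rho$, and define the subset
\[
A_c=[b-\rho/2,\,b]\cup[1+c-\rho/2,\,1+c]
\]
of $\T$. Its order parameter is
\[
Q(A_c)=\frac2\pi\sin\frac{\pi\rho}2\,\Big|\cos\pi\Big(c+\frac\rho2\Big)\Big|.
\]
As $c$ ranges over $(0,(1-\rho)/2]$, this takes every value in $[0,\sin(\pi\rho)/\pi)$. It therefore suffices to show that $\one_{A_c}$ lies in the support of the law of $\one_A$.

\medskip\noindent\text{\bf Step 1.} We prescribe a history of the surface. Take $\varepsilon$ so small that the $2\varepsilon$-neighborhoods of $0,b,c$ are disjoint. For a nonempty $S\subset\{0,b,c\}$, let $g_S$ be the average of $g(\cdot-x)$ over $x\in S$. Then $g_S\le-1$ on $S$, and $g_S=1$ at distance at least $\varepsilon$ from $S$.

Let $\phi(\cdot,t)$ equal $g_{\{0\}}$ for $t\in[0,1]$, equal $g_{\{0,b,c\}}$ at $t=2$, and equal $g_{\{b,c\}}$ for $t\in[3,4]$. Interpolate linearly in between. The event
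\[
G=\{|v-\phi|<1/2\text{ on }\T\times[0,4]\}
\]
has positive probability by Lemma~\ref{lem:gauss}\,(iii).

Work on $G\cap E_N(1/4)$, with $N$ large. At distance at least $\varepsilon$ from $\{0,b,c\}$, the height is nondecreasing in time. Time increments of $H^N$ are $1$-Lipschitz in space, so
\begin{equation}\label{eq:lower}
H^N_t(x)-H^N_s(x)\ge-\varepsilon\qquad\text{for all } x\text{ and } 0\le s\le t\le4.
\end{equation}
In addition, $H^N(0)$ is nonincreasing on $[0,2]$, while $H^N(b)$ and $H^N(c)$ are nonincreasing on $[2,4]$.

\medskip\noindent\text{\bf Step 2.} We follow the particles through this history. On $G$, the statements below hold with conditional probability tending to one.

By Lemma~\ref{lem:quenched}\,(iii), the profile is right-packed on $[\varepsilon,1-\varepsilon]$ at some time in $[0,1]$. Its density is then within $5\varepsilon$ of $\one_{[1-\rho,1]}$ in $L^1$. From that time until time $2$, by Step 1, the mass in $[b,1]$ decreases by at most $\varepsilon$, and the mass in $[0,c]$ increases by at most $\varepsilon$. Thus the arc $[b,1+c]$ holds mass within $6\varepsilon$ of $\rho/2$ at time $2$.

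During $[2,4]$, the height increments at $b$ and $c$ lie in $[-\varepsilon,0]$. So the mass in this arc changes by at most $\varepsilon$.

For at least half of the times in $[3,4]$, the profile is right-packed on both $[b+\varepsilon,1+c-\varepsilon]$ and $[c+\varepsilon,b-\varepsilon]$. At these times its density is within $C\varepsilon$ of $\one_{A_c}$, where $C$ is an absolute constant. By stationarity,
\[
\liminf_{N\to\infty}\mu_N\big(\|\sigma^N-\one_{A_c}\|_1\le C\varepsilon\big)\ge\tfrac12\P(G)>0.
\]
The ball is closed, so it has positive probability under the limit law. Since $\varepsilon$ can be arbitrarily small, $\one_{A_c}$ lies in the support.
\end{proof}

\subsection{The correlation function}

\begin{proof}[Proof of Theorem~\ref{thm:stat}\,\textup{(ii)}]
Put $\kappa=(z-3)/2\in(0,1)$, and let $0<y<1$. Take $(w,A)$ as in Lemma~\ref{lem:pure}, and let $d(x)$ be the distance from $x$ to the zero set of $w$. Summing over the components $I$ of $\{w\ne0\}$, we find
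\[
|A\triangle(A+y)|\le2\sum_I\min\{|I|,y\}\le2\int_\T\min\{1,y/d(x)\}\,dx.
\]
Lemma~\ref{lem:zeros} gives $\P(d(x)\le\delta)\le C\delta^\kappa$. Hence
\[
\E\min\{1,y/d(x)\}=\int_0^1\P\big(d(x)<y/s\big)\,ds\le\frac{C}{1-\kappa}\,y^\kappa.\qedhere
\]
\end{proof}

\section{The marginal case: Proof of Theorem~\ref{thm:marginal}}\label{sec:marginal}

Here $z=3$, and we return to unscaled time. Call a bond \emph{unstable} if its higher site is occupied and its lower site is empty.

\begin{lemma}\label{lem:unstable}
We have $\max_x\mu_N(\text{the bond }x\text{ is unstable})\to0$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:marginal} assuming Lemma~\ref{lem:unstable}]
By \eqref{eq:cov}, the variance of $u(x)$ has order $\log N$, while that of $u(x+1)-u(x)$ is bounded. Fix $m$. With probability tending to one, any given $m$ consecutive bonds have drifts of the same sign, and none is unstable. In that case at most one of them separates a particle from a hole. The upper limit in the theorem is thus at most $1/m$, for every $m$.
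\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:unstable}]
Fix a bond $x$ and $0<\varepsilon<1/10$. Set
\[
\ell=N^{4\varepsilon},\qquad m=\lfloor N^{6\varepsilon}\rfloor,\qquad n=\lfloor N^{3\varepsilon}\rfloor,\qquad W=N^{10\varepsilon}.
\]
The constants below do not depend on $x$ or $\varepsilon$, and $N$ is large in terms of $\varepsilon$.

\medskip\noindent\text{\bf Step 1.} We find a nearby bond with a persistent opposite drift. Write $u=u^{\lo}+u^{\hi}$, where $u^{\lo}$ contains the Fourier modes with $1\le|k|\le N/\ell$. The two processes are independent. For $0\le t\le W$, formula \eqref{eq:cov} gives
\begin{equation}\label{eq:variances}
c\log N\le\E\,u_0^{\lo}(y)^2\le C\log N,\qquad
\E\,u^{\hi}_t(y)^2\le C\varepsilon\log N,\qquad
\E\big(u_t^{\lo}(y)-u_0^{\lo}(y)\big)^2\le\frac{CW}{\ell^3}.
\end{equation}
Note that $W/\ell^3=N^{-2\varepsilon}$. For $m\le d\le mn$, we also have
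\[
\E\big(u_0^{\lo}(y+d)-u_0^{\lo}(y)\big)^2\ge c\sum_{1\le k\le N/\ell}\frac{\sin^2(\pi kd/N)}k\ge c\,\varepsilon\log N.
\]
For the last bound, observe that the terms with $kd/N\in[j+\frac14,j+\frac34]$ contribute at least $c/(j+1)$, for each $0\le j\le d/\ell-1$.

We use two standard facts on centered Gaussian vectors \cite{AT}. If $n$ coordinates have pairwise $L^2$ distances at least $a$, then their expected maximum is at least $ca\sqrt{\log n}$; this is Sudakov's inequality. The variance of the maximum is at most the largest variance of a coordinate. Consequently, with probability tending to one, the values $u^{\lo}_0(x+jm)$, $1\le j\le n$, include one above $c\varepsilon\log N$ and one below $-c\varepsilon\log N$.

Let $S$ be the sign of $u_0^{\lo}(x)$, and let $Y$ be the bond $x+jm$ that minimizes $Su_0^{\lo}$. By \eqref{eq:variances} and a Gaussian union bound, for each $t\le W$ we have $|u^{\lo}_t-u^{\lo}_0|\le1$ at $x$ and at all $n$ of these bonds, with probability $1-o(1)$. Since $u^{\hi}$ is independent of $(S,Y)$, it follows that, uniformly in $t\le W$,
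\begin{equation}\label{eq:signs}
Su_t(Y)\to-\infty\ \text{in probability},\qquad \P\big(Su_t(x)\le0\big)\le C\sqrt\varepsilon+o(1).
\end{equation}

\medskip\noindent\text{\bf Step 2.} We compare the currents at $x$ and $Y$. The compensator of $J(y)$ has density
\[
j_t(y)=r(u_t(y))\sigma_t(y)(1-\sigma_t(y+1))-r(-u_t(y))(1-\sigma_t(y))\sigma_t(y+1).
\]
By conservation of particles, $|J_W(x)-J_W(Y)|\le mn$. The pair $(S,Y)$ is determined at time zero, and $Sj_t(Y)\le r(Su_t(Y))$. Therefore
\[
\frac1W\int_0^W\E[Sj_t(x)]\,dt\le\frac{mn}W+\frac1W\int_0^W\E\,r(Su_t(Y))\,dt=o(1),
\]
by \eqref{eq:rates} and \eqref{eq:signs}.

On the event $Su_t(x)>0$, we have
\[
Sj_t(x)\ge r(|u_t(x)|)\one_{\{x\text{ is unstable at time }t\}}-r(-|u_t(x)|).
\]
Also $|j_t|\le1$, and $|u_t(x)|\to\infty$ in probability. By \eqref{eq:rates}, \eqref{eq:signs} and stationarity,
\[
\E[Sj_t(x)]\ge c\,\mu_N(x\text{ is unstable})-C\sqrt\varepsilon-o(1).
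\]
Combine the two bounds, and let $N\to\infty$ and then $\varepsilon\to0$.
\end{proof}

\appendix
\section{Properties of the limiting surface}\label{sec:app}

\begin{lemma}\label{lem:gauss}
Let $z>3$ and $T>0$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The fields $v^N$ converge in law to $v$ in $\cC_0$.
\item Almost surely, $v\in\cC$ and the zero set of $v$ has measure zero.
\item For every $\psi\in\Psi$, the laws of $v$ and $v+\psi$ are equivalent. Every nonempty open subset of $\cC_0$ has positive probability.
\item The stationary process $(v(\cdot,t))_{t\ge0}$ is mixing in time.
\end{enumerate}
\end{lemma}

\begin{proof}
For $|k|\le N/2$ we have $4|k|\le N\lambda_k\le2\pi|k|$. So the rescaled covariances converge to \eqref{eq:limcov} by dominated convergence. The same bounds give
\begin{equation}\label{eq:holder}
\E\big(v^N(x,t)-v^N(y,s)\big)^2\le C\sum_{k\ge1}k^{2-z}\min\{1,\,k^2|x-y|^2+k^z|t-s|\}.
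\end{equation}
The right side is at most $C(|x-y|+|t-s|)^c$ for some $c>0$. Kolmogorov's criterion and Gaussian moment bounds give tightness, which proves (i).

By \eqref{eq:limcov},
\[
v(x,t)=\sum_{k\ge1}\big(X_k(t)\cos2\pi kx+Y_k(t)\sin2\pi kx\big),
\]
where the $X_k,Y_k$ are independent stationary Ornstein--Uhlenbeck processes. The planar process $(X_1,Y_1)$ almost surely avoids the origin, so $v\in\cC$. Each $v(x,t)$ is nondegenerate, so the zero set is null by Fubini's theorem. This proves (ii).

Adding $\psi\in\Psi$ shifts finitely many of the $X_k,Y_k$ by smooth functions. By Girsanov's theorem and the equivalence of the shifted initial laws, this gives an equivalent law. The support of the law of $v$ is therefore invariant under translation by $\Psi$. It is closed and nonempty, and $\Psi$ is dense, so it is all of $\cC_0$. This proves (iii).

Any finite collection of the processes $X_k,Y_k$ is mixing. Approximating events by events that involve finitely many of them gives (iv).
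\end{proof}

\begin{lemma}\label{lem:zeros}
Let $3<z<5$ and $\kappa=(z-3)/2$. The probability that $v(\cdot,0)$ has a zero within distance $\delta$ of a given point is at most $C\delta^\kappa$.
\end{lemma}

\begin{proof}
Put $w=v(\cdot,0)$. We may take the point to be $0$ and assume that $\delta$ is small. Write $w(y)=a(y)w(0)+\widetilde w(y)$, where the Gaussian field $\widetilde w$ is independent of $w(0)$. Then $a(y)\ge1/2$ for $|y|\le\delta$, and $\widetilde w(0)=0$. Passing to the limit in \eqref{eq:holder}, we get
\[
\E\big(\widetilde w(y)-\widetilde w(y')\big)^2\le\E\big(w(y)-w(y')\big)^2\le C|y-y'|^{2\kappa}.
\]
Dudley's entropy bound \cite{AT} now gives $\E\sup_{|y|\le\delta}|\widetilde w(y)|\le C\delta^\kappa$. A zero in $[-\delta,\delta]$ forces $|w(0)|\le2\sup_{|y|\le\delta}|\widetilde w(y)|$. Since $w(0)$ has a bounded density and is independent of $\widetilde w$, the lemma follows.
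\end{proof}

\end{document}
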